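\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lw}{L^2_{\mathrm w}}
\newcommand{\Hw}{H^1_{\mathrm w}}
\newcommand{\loc}{\mathrm{loc}}

\title{Global solutions of the Integrate-and-Fire model\\
for every monotone superlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonlinear Integrate-and-Fire equation on the whole line, a neuron fires when a superlinear drift $h$ carries its potential to $+\infty$. Perthame, Rieutord and Salort proved global well-posedness when $h'/h$ is bounded and $h'$ satisfies a further integral condition. They left open the case of faster drifts such as $e^{x^2}$.

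We remove both conditions. For every connectivity and every datum in their class, it is enough that $h$ be nondecreasing and $1/h$ integrable near $+\infty$. The proof rests on a one-sided total variation estimate for the logarithm of the flux. We also show that monotonicity cannot be omitted: for every inhibitory connectivity, there is a smooth drift, larger than $e^x$ near $+\infty$, for which a smooth compactly supported datum blows up in finite time.
\end{abstract}

\tableofcontents

\section*{Introduction}

The quadratic and exponential Integrate-and-Fire neurons \cite{BG,BL} need no firing threshold, since their potential reaches $+\infty$ in finite time. A large network of such neurons is described by the Superlinear Integrate-and-Fire (SLIF) equation
\begin{equation}\label{slif}
\left\{\begin{aligned}
&\partial_tu+\partial_x\big((h(x)+bN(t))u\big)-\partial_x^2u=N(t)\delta_0(x),
\qquad x\in\R,\ t\ge0,\\
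&N(t)=\lim_{x\to+\infty}h(x)u(t,x),\qquad u(0,\cdot)=u^0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $u$ of potentials and the activity $N$. The network is excitatory if $b>0$ and inhibitory if $b<0$.

With a finite threshold, excitation can make the activity blow up \cite{CCP}; see \cite{CPSS,DIRT} for regimes of global existence. Perthame, Rieutord and Salort, who had treated $b=0$ in \cite{PRS0}, proved in \cite[Theorem 1.1]{PRS} that \eqref{slif} is globally well posed in a weighted $L^2$ space for every $b$. They assume that near $+\infty$ the drift is positive, with $h'>0$ and $1/h$ integrable, and that
\begin{equation}\label{old}
\sup_{x\ge0}\frac{h'(x)}{1+|h(x)|}<\infty,
\qquad
\int^{\infty}h(x)\sup_{y\ge x}\frac{h'(y)^2}{h(y)^4}\,dx<\infty .
\end{equation}
The first condition limits $h$ to exponential growth. Whether solutions remain global for faster drifts is the first open question in the conclusion of \cite{PRS}. One could expect blow-up to return, because a very steep rise of $h$ acts like a threshold.

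We prove that \eqref{old} can be dropped altogether, and that monotonicity cannot.

\paragraph{Mechanism and related work.}
Here is the heuristic for $b>0$. Set $J=bN$ and neglect diffusion. Along characteristics, the flux $j=(h+J)u$ satisfies $\frac{d}{dt}\ln j=J'/(h+J)$. If $h$ is nondecreasing, positive variation of $x\mapsto\ln j$ is therefore created at a rate at most $(J')_-/J$. It leaves through $+\infty$ at the rate $(N')_-/N$, which is the same. Hence $j\ge cN$ on a half-line, and the mass is at least $c\int^\infty N/(h+bN)\,dx$. This integral tends to infinity with $N$, so $N$ stays bounded.

Total variation functionals were used for noiseless pulse-coupled oscillators with monotone response by Mauroy and Sepulchre \cite{MS}, and then by Carrillo, Dou, Roux and Zhou \cite{CDRZ}. Theirs are distances between quantile densities on a bounded phase interval. Bounding a ratio by the variation of a logarithm is the idea of Denjoy's distortion estimate \cite{Den}. Our local theory uses the truncated entropies of \cite{CPSS,PRS}, and a continuation criterion in terms of $\int N^2$ appears for a threshold model in \cite{HLS}. The regularity theory uses Bernstein's method and a diffusion that comes down from infinity, a notion studied in \cite{BCMMS}.

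\paragraph{Organization of the paper.}
Section~\ref{sec:main} states the results. Section~\ref{sec:local} constructs the maximal solution, and Section~\ref{sec:global} shows that it is global for monotone drifts. Section~\ref{sec:blowup} gives the example of blow-up. The regularity needed in Section~\ref{sec:global} is proved in Appendix~\ref{app}.

\section{Notations, assumptions and main results}\label{sec:main}

Throughout, $h$ is locally Lipschitz and, for some $x_1>0$,
\begin{equation}\label{H}
\sup_{x\le0}|h(x)+x|<\infty,\qquad
h>0\ \text{ on }[x_1,\infty),\qquad
\int_{x_1}^\infty\frac{dx}{h(x)}<\infty .
\end{equation}
The last condition says that $\dot x=h(x)$ reaches $+\infty$ in finite time. The only other assumption we consider is
\begin{equation}\label{M}
h\ \text{ is nondecreasing on }[x_1,\infty).
\end{equation}
Set
\[
H(x)=\int_0^xh,\qquad
U(x)=e^{H(x)}\int_{\max(x,0)}^\infty e^{-H(y)}dy,
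\qquad\text{so that}\qquad hU-U'=\mathbf 1_{x>0}.
\]
For $x\ge x_1$, the Cauchy--Schwarz inequality gives $U(x)^2\le\int_x^\infty1/h$. Inserting $2\le h(y)/h(y')+h(y')/h(y)$ in the double integral gives $\int_x^\infty U\le\int_x^\infty1/h$. At $-\infty$, $U$ has Gaussian decay. Thus $U$ is bounded, integrable and vanishes at $\pm\infty$, and $u_\infty=U/\int U$ is the stationary state for $b=0$. Up to a constant factor in the norm, the spaces of \cite{PRS} are
\[
\Lw=\Big\{f:\ \|f\|^2:=\int_\R\frac{f^2}{U}<\infty\Big\},\qquad
\Hw=\Big\{f\in\Lw:\ \int_\R U\big(\partial_x(f/U)\big)^2<\infty\Big\}.
\]
As in \cite{PRS}, a \emph{solution} on $[0,T]$ is a pair
\[
u\in L^\infty(0,T;\Lw)\cap L^2(0,T;\Hw),\qquad N\in L^2(0,T),
\]
that satisfies the equation and the initial condition in distributions, with $\int u(t)=\int u^0$. Conservation of mass is the weak form of the condition at $+\infty$, see \eqref{flux}. We write $w=u/U$ and $r_\pm=\max(\pm r,0)$.

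\begin{theorem}[Global well-posedness]\label{th:main}
Assume \eqref{H} and \eqref{M}. For every $b\in\R$ and every probability density $u^0\in\Lw$, Eq.~\eqref{slif} has a unique global solution
\[
(u,N)\in\Big(L^\infty_\loc([0,\infty);\Lw)\cap L^2_\loc([0,\infty);\Hw)\Big)
\times L^2_\loc([0,\infty)).
\]
It is nonnegative, $\sup_xu(\cdot,x)\in L^4_\loc([0,\infty))$, and $N$ is locally bounded on $(0,\infty)$. If $b>0$, then $N$ is positive and of class $C^1$ on $(0,\infty)$.
\end{theorem}

The theorem covers $e^{x^2}$, iterated exponentials, and staircases with arbitrarily steep and high steps. Under \eqref{old}, the bounds of \cite{PRS} depend on the datum only through $\|u^0\|$. No bound of that form holds under \eqref{M} alone, see Remark~\ref{rem:norm}.

Local well-posedness needs only \eqref{H}. It is then natural to ask whether \eqref{M} is needed at all.

\begin{theorem}[Blow-up without monotonicity]\label{th:blow}
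For every $b<0$ there are $h\in C^\infty(\R)$ satisfying \eqref{H}, with $h(x)\ge e^x$ for $x\ge2$, and a probability density $u^0\in C_c^\infty(\R)$, such that the maximal solution of \eqref{slif} has existence time $T^*\le1$ and $\int_0^{T^*}N^2=\infty$.
\end{theorem}

\section{Local existence and uniqueness}\label{sec:local}

In this section we assume only \eqref{H}.

\subsection{The linear problem with a prescribed input $J(t)$}

For $J\in L^2(0,T)$ and $\varphi\in L^2(0,T;\Lw)$, consider solutions, of any sign, of
\begin{equation}\label{lin}
u_t+\big((h+J)u+\varphi\big)_x-u_{xx}=N\delta_0 .
\end{equation}
Since $u\in L^2H^1_\loc$ and $u_t\in L^2H^{-1}_\loc$, we have $u\in C([0,T];L^2_\loc)$, and $u(t)\in\Lw$ for every $t$.

Fix a smooth nonincreasing $\xi$ with $\xi=1$ on $(-\infty,0]$ and $\xi=0$ on $[1,\infty)$, and set $\xi_R=\xi(\cdot-R)$. We cut test functions off by $\xi_R$ on the right and by $\xi(-1-x/R)$ on the left. By \eqref{H} and dominated convergence, the terms produced by the left cutoff vanish as $R\to\infty$, and we omit them. Testing \eqref{lin} with $\xi_R$ and using conservation of mass gives
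\begin{equation}\label{flux}
N_R:=\int_\R hu\,|\xi_R'|\,dx\longrightarrow N\qquad\text{in }\mathcal D'(0,T).
\end{equation}

\begin{lemma}
Let $\chi\ge0$ be smooth, constant near $-\infty$ and equal to $1$ near $+\infty$. Every solution of \eqref{lin} satisfies, after integration between any two times,
\begin{multline}\label{E}
\frac d{dt}\int Uw^2\chi+2\int Uw_x^2\chi+N^2\\
\le\int Uw^2(h\chi'+\chi'')+2\int(Ju+\varphi)(w\chi)_x
+\chi(0)\big(2N-w(t,0)\big)w(t,0).
\end{multline}
In particular, with $\gamma=1-\xi_X$ and $X\ge x_1$,
\begin{align}
\frac d{dt}\|u\|^2+\int Uw_x^2+\big(N-w(t,0)\big)^2
&\le2J^2\|u\|^2+2\|\varphi\|^2,\label{E1}\\
\frac d{dt}\|\gamma u\|^2+N^2
&\le C_X\|u\|^2+4J^2\|\gamma u\|^2+4\|\gamma\varphi\|^2.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
We have $hu-u_x=\mathbf 1_{x>0}w-Uw_x$. For compactly supported $\chi$, testing with $2w\chi$ gives \eqref{E} with equality and without the term $N^2$. Apply this to $\chi\xi_R$. As $R\to\infty$, all terms containing a derivative of $\xi_R$ vanish, except
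\[
-\int hUw^2|\xi_R'|\le-N_R^2\Big/\int hU|\xi_R'| .
\]
The denominator equals $1+\int U\xi_R''$, which tends to $1$. Now \eqref{flux} and lower semicontinuity give \eqref{E}. The choices $\chi=1$ and $\chi=\gamma^2$, with Young's inequality, give \eqref{E1} and \eqref{E2}.
\end{proof}

\begin{prop}\label{prop:lin}
For $\varphi=0$ and $u^0\in\Lw$, Eq.~\eqref{lin} has a unique solution. If $u^0\ge0$, then $u\ge0$ and $N\ge0$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{E1}. For existence, let $J_R$ be $J$ truncated at $\pm R$. In the weighted spaces on $(-\infty,R)$, solve $\frac d{dt}\int Uwv+\mathfrak a(w,v)=0$ for all test functions $v$, where
\[
\mathfrak a(w,v)=\int_{-\infty}^R\big(Uw_x-J_RUw-\mathbf 1_{x>0}w\big)v_x
+w(R)\big(v(R)-v(0)\big).
\]
This form is continuous, and
\[
2\mathfrak a(w,w)=2\int Uw_x^2-2J_R\int Uww_x+\big(w(R)-w(0)\big)^2 .
\]
Lions' theorem \cite[Theorem 10.9]{Bre} therefore gives a solution. It satisfies \eqref{E1} with $w(t,R)$ in place of $N$. By the trace inequality at $0$, $w(\cdot,R)$ is bounded in $L^2(0,T)$. The choice $v=1$ gives conservation of mass. For $v=\min(w,0)$ we have $\mathfrak a(w,v)\ge\mathfrak a(v,v)$, which gives positivity. A weak limit as $R\to\infty$ solves \eqref{lin}. Mass passes to the limit because $f\mapsto\int f$ is continuous on $\Lw$.
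\end{proof}

\subsection{The maximal solution}

\begin{prop}\label{prop:local}
For $b\in\R$ and a probability density $u^0\in\Lw$, Eq.~\eqref{slif} has a unique maximal solution, defined on $[0,T^*)$. It is nonnegative. If $T^*<\infty$, then $\int_0^{T^*}N^2=\infty$.
\end{prop}

\begin{proof}
Let $J$ belong to the unit ball of $L^2(0,T)$, and let $(u,N)$ be given by Proposition~\ref{prop:lin}. Set $\eps=\|\gamma u^0\|^2+C_XT\|u^0\|^2$. By \eqref{E1}, \eqref{E2} and Gr\"onwall's lemma, with an absolute constant $C$,
\[
\sup_t\|u\|^2\le C\|u^0\|^2,\qquad
\sup_t\|\gamma u\|^2+\int_0^TN^2\le C\eps .
\]
For two such inputs, $u_1-u_2$ solves \eqref{lin} with input $J_1$, zero datum and $\varphi=(J_1-J_2)u_2$. The same two inequalities give, in turn,
\[
\sup_t\|u_1-u_2\|^2\le C\|u^0\|^2\int_0^T(J_1-J_2)^2,\qquad
\int_0^T(N_1-N_2)^2\le C\eps\int_0^T(J_1-J_2)^2 .
\]
Choose $X$ large and then $T$ small, so that $Cb^2\eps<1$. Then $J\mapsto bN$ is a contraction of the unit ball. For any solution of \eqref{slif}, $bN$ belongs to this ball when $T$ is small. This proves local existence and uniqueness, and both can be restarted at any time.

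If $T^*<\infty$ and $N\in L^2(0,T^*)$, Proposition~\ref{prop:lin} with $J=bN$ extends $u$ to $[0,T^*]$. Restarting from $u(T^*)$ contradicts maximality.
\end{proof}

\section{Global estimates for a monotone drift}\label{sec:global}

We now assume \eqref{M}. Since $h\to\infty$, we may enlarge $x_1$ so that $h(x_1)\ge1$. Let $(u,N)$ be the maximal solution and $J=bN$.

\subsection{Stationary profiles}

For $\lambda\ge0$ and $x\ge x_1$, define
\[
U_\lambda(x)=\int_0^\infty e^{-\lambda z+H(x)-H(x+z)}dz,\qquad
\kappa_\lambda=-\partial_x\ln U_\lambda,\qquad
\zeta_\lambda=-\partial_\lambda\ln U_\lambda .
\]
Then $U_0=U$ and $(h+\lambda)U_\lambda-U_\lambda'=1$, that is, $1/U_\lambda=h+\lambda+\kappa_\lambda$.

\begin{lemma}\label{lem:U}
We have $0\le\kappa_\lambda\le\kappa_0$, $\partial_x\zeta_\lambda\le0$ and $0\le\zeta_\lambda\le1/(\lambda+h)$. For each $x$, $\lambda U_\lambda(x)\to1$ as $\lambda\to\infty$. In particular $hU\le1$ and $-1\le U'\le0$ on $[x_1,\infty)$.
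\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure on $(0,\infty)$ proportional to the integrand defining $U_\lambda(x)$. By \eqref{M},
\[
\kappa_\lambda=\int\big(h(x+z)-h(x)\big)d\pi\ge0,\qquad
\partial_\lambda\kappa_\lambda=\partial_x\zeta_\lambda
=-\operatorname{Cov}_\pi\big(z,h(x+z)\big)\le0 .
\]
Next, $\zeta_\lambda=\int z\,d\pi$, and integration by parts gives $\int z(\lambda+h(x+z))\,d\pi=1$. This bounds $\zeta_\lambda$. The limit follows by rescaling $z$ and dominated convergence.
\end{proof}

\subsection{Integral bounds on the activity}

The next two bounds come from \cite{PRS}. We recall the arguments to show that they do not need \eqref{old}.

\begin{prop}\label{prop:int}
For $T<T^*$, we have $\int_0^TN\le2+CT$. If $b\le0$, then $\int_0^TN^2\le\|u^0\|^2+CT$. The constant $C$ depends only on $h$ and $b$.
\end{prop}

\begin{proof}
Take a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ near $+\infty$, with $b\chi'\le1/2$. By \eqref{flux},
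\[
\frac d{dt}\int u\chi+N=\int u\big((h+bN)\chi'+\chi''\big)\le C+\frac N2 ,
\]
which gives the first bound.

For $b\le0$, use \eqref{E} with $\chi=\gamma^6$ and $\gamma=1-\xi_{x_1}$. The term containing $J$ is $J\int w^2(U\chi'-U'\chi)\le0$. On $I=[x_1,x_1+1]$ we have $\int_Iw\le C$, so the remaining term is at most
\[
C\int_Iw^2\gamma^4\le C\sup_I(w\gamma^3)
\le C\int_I\big(|w_x|\gamma^3+w\big)\le\int Uw_x^2\chi+C.\qedhere
\]
\end{proof}

\subsection{A total variation estimate for excitatory connections}

The main estimate involves $N'$, whereas so far $N$ is only square integrable. The following result is proved in Appendix~\ref{app}. Its constants may degenerate as $t\to T^*$, and we use it only to justify computations.

\begin{prop}[Regularity up to $x=+\infty$]\label{prop:reg}
The activity is locally bounded on $(0,T^*)$. If $b>0$, then $u$ and $N$ are positive for $0<t<T^*$, and $N\in C^1(0,T^*)$. In that case, on every compact interval $I\subset(0,T^*)$, the flux $j=(h+J)u-u_x$ satisfies, for some $y$,
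\[
\lim_{x\to\infty}\sup_{t\in I}|j(t,x)-N(t)|=0,\qquad
\sup_{t\in I}\int_y^\infty|j_x(t,x)|\,dx<\infty .
\]
\end{prop}

Let $b>0$. We compare $u$ with the stationary profile of the \emph{current} input, by setting
\[
W(t,x)=\frac{u(t,x)}{U_{J(t)}(x)},\qquad g=\partial_x\ln W .
\]
Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$, and define a cutoff that moves with the input,
\[
\Lambda(t)=\int_0^tJ,\qquad
\chi(t,x)=\int_{-\infty}^{x-x_1-\Lambda(t)}\psi^2 .
\]

\begin{prop}\label{prop:TV}
The quantity $P(t)=\int g_+\chi\,dx$ is finite for $0<t<T^*$. For every $T<\infty$ there is $C_T$, depending only on $T$, $b$ and $h$, such that
\[
P(t)\le P(s)+C_T(t-s),\qquad 0<s<t<\min(T,T^*).
\]
\end{prop}

\begin{proof}
\emph{Behavior at infinity.} Solving $(h+J)u-u_x=j$ gives
\[
u(t,x)=\int_0^\infty e^{-Jz+H(x)-H(x+z)}j(t,x+z)\,dz .
\]
So $W(t,x)$ is an average of $j(t,\cdot)$ over $(x,\infty)$, and $W\to N>0$ as $x\to\infty$, uniformly on $[s,t]$. Also $W-j=U_JW_x$, whence $|W_x|\le\partial_x|W-j|+|j_x|$. By Proposition~\ref{prop:reg} and the continuity of $g$, the integral $\int_{x_1}^\infty|g|\,dx$ is bounded on $[s,t]$.

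\emph{The equation for $g$.} Set
\[
V=h+J+2\kappa_J-g=\kappa_J+j/u .
\]
The second expression shows that $V\ge0$ for large $x$, uniformly on $[s,t]$. Substituting $u=U_JW$ in $u_t+j_x=0$ gives
\begin{equation}\label{logW}
\partial_t\ln W+Vg-g_x=J'\zeta_J .
\end{equation}
Differentiate in $x$ and apply Kato's inequality. Since $\partial_x\zeta_J\le0$,
\begin{equation}\label{kato}
\partial_tg_++(Vg_+)_x-(g_+)_{xx}\le(J')_-\,|\partial_x\zeta_J| .
\end{equation}
We test \eqref{kato} with $\chi\xi_R$, for large $R$, and estimate the three contributions.

\emph{The source.} By Lemma~\ref{lem:U}, it contributes at most
\begin{equation}\label{source}
(J')_-\,\zeta_J(x_1)\le\frac{(J')_-}{J}=\frac{(N')_-}{N}.
\end{equation}

\emph{The left cutoff.} Since $\chi_t=-J\chi_x$, it contributes
\[
\int\Big[g_+\big((h+2\kappa_J)\psi^2+2\psi\psi'\big)-g_+^2\psi^2\Big]
\le\frac14\int\big((h+2\kappa_J)\psi+2\psi'\big)^2\le C_T .
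\]
Here $\psi$ is evaluated at $x-x_1-\Lambda(t)$. We used $\kappa_J\le\kappa_0$ and the bound $0\le\Lambda\le b(2+CT)$ from Proposition~\ref{prop:int}.

\emph{The right cutoff.} The term $\int g_+\xi_R''$ tends to $0$ in $L^1(s,t)$. The other term is $-O_R$, where $O_R=\int Vg_+|\xi_R'|$. Testing \eqref{logW} with $|\xi_R'|$, and using $\zeta_J\le1/h$, gives
\[
\int Vg\,|\xi_R'|\,dx\longrightarrow-\frac{N'}N\qquad\text{in }\mathcal D'(s,t).
\]
For $\theta\in C_c^\infty(s,t)$ with $0\le\theta\le1$, we have $O_R\ge\theta\int Vg|\xi_R'|$ because $V\ge0$. Let $R\to\infty$ and then take the supremum over $\theta$:
\[
\liminf_{R\to\infty}\int_s^tO_R\ge\int_s^t\frac{(N')_-}{N}.
\]
This cancels the integral of \eqref{source}, and the proposition follows.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $b\le0$, Propositions~\ref{prop:local} and~\ref{prop:int} give $T^*=\infty$.

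Let $b>0$ and suppose $T^*<\infty$. By Proposition~\ref{prop:TV}, $P$ is bounded by some $P^*$ on $[T^*/2,T^*)$. By Proposition~\ref{prop:int}, there is $X$ such that $\chi=1$ for $x\ge X$ and $t<T^*$. Hence, for $x\ge X$ and $T^*/2\le t<T^*$,
\[
\ln N(t)-\ln W(t,x)=\int_x^\infty g\le P^*,
\qquad\text{that is,}\qquad u\ge e^{-P^*}NU_J .
\]
Since $u$ has mass one,
\[
\int_X^\infty J(t)\,U_{J(t)}(x)\,dx\le b\,e^{P^*}.
\]
By Lemma~\ref{lem:U} and Fatou's lemma, $\int_X^\infty\lambda U_\lambda\to\infty$ as $\lambda\to\infty$. So $N$ is bounded on $[T^*/2,T^*)$, which contradicts Proposition~\ref{prop:local}. Thus $T^*=\infty$.

The assertions on $N$ are in Proposition~\ref{prop:reg}. Since $\|u\|_\infty^4\le\|u\|_{L^2}^2\|u_x\|_{L^2}^2$, it remains to show that $u_x\in L^2((0,T)\times\R)$. For $x\le x_1+1$, this follows from $u_x=U'w+Uw_x$, because $(U')^2/U$ is bounded there. For larger $x$, take $\chi=(1-\xi_{x_1})\xi_R$ and let $R\to\infty$ in
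\[
\frac d{dt}\int u^2\chi+2\int u_x^2\chi
=\int u^2\big((h+J)\chi'+\chi''-h'\chi\big)\le C(1+|J|)\|u\|^2.\qedhere
\]
\end{proof}

\begin{remark}[No bound in terms of $\|u^0\|$ alone]\label{rem:norm}
Let $b>0$ and $\mu_n=2^{4^n}$. Take $h$ satisfying \eqref{H} and \eqref{M}, with $h=\mu_n$ on $[n-1+1/\mu_n,n]$ for $n\ge2$. For large $n$, write $\mu=\mu_n$ and $k=4e^2/b$, and set
\[
u^0_n=(1-k/\mu)u_\infty+k\mathbf 1_{[n-2/\mu,\,n-1/\mu]} .
\]
On this last interval $U\ge1/(2\mu)$, so $\|u_n^0\|$ is bounded. We claim that $\sup_{[0,T]}\|u_n\|\to\infty$ for every $T>0$.

We use an exponential moment, as in \cite{CCP}. Let $\phi=e^{\mu(x-n)}$ for $x\le n$, and $\phi=1+\mu\int_n^xe^{H(n)-H}\le2$ for $x>n$. Set $I=\int\phi u_n$ and $I_0=\int_{x<n}\phi u_n$. Then
\[
I'\ge(\mu^2/2+b\mu N)I_0-2N,\qquad
I-I_0\le C\mu^{-2}\|u_n\|,\qquad I(0)\ge4/(b\mu).
\]
If the claim fails along a subsequence, then $I-I_0\le1/(b\mu)$ on $[0,T]$ for large $n$. Thus $I'\ge\mu^2I/3$ whenever $I\ge3/(b\mu)$. It follows that $I(T)\ge4e^{\mu^2T/3}/(b\mu)$, which contradicts $I\le2$.
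\end{remark}

\section{Blow-up for a non-monotone drift}\label{sec:blowup}

We prove Theorem~\ref{th:blow}. A packet of neurons crosses a sequence of zones where the drift is comparatively slow. In each zone, a small leading part of the packet escapes and fires. The resulting inhibition pushes the rest back against the entrance of the zone, and so compresses it.

\subsection{The drift and the induction hypothesis}

Let $\beta=-b$, $L=2\beta+2$ and $\eps_n=\eps_0^{(4/3)^n}$, where $\eps_0$ is small in terms of $\beta$. Set
\[
\ell_n=\eps_n^{1/10},\quad h_n=\frac{\ell_n}{\eps_n},\quad
\sigma_n=\sqrt2\,\eps_n^{3/20},\quad d_n=\frac{\sigma_n}{h_n},\quad
z_n=\sqrt{2\ln(1/\eps_n)},\quad D_n=\frac{z_nd_n}5 .
\]
Thus $d_n=\sqrt2\,\eps_n^{1.05}$, $d_{n+1}=\sqrt{2\eps_n}/h_n=\sqrt2\,\eps_n^{1.4}$, and $h_n<1/D_n<h_{n+1}=\eps_n^{-1.2}$.

On $(-\infty,1]$, let $h\ge1$ be smooth, with $h=-x$ for $x\le-2$ and $h=1$ on $[-1,1]$. Divide $[1,\infty)$ into consecutive cells $n=1,2,\dots$ From left to right, cell $n$ consists of
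\begin{itemize}
\item a first \emph{valve}, of length $L$, where $h=\eps_n^{-100}$;
\item a \emph{slow zone} $[e_n,f_n]$, of length $\ell_n$, where $h=h_n$;
\item a second valve, with the same length and speed as the first;
\item a \emph{delay line}, of length $1$, where $h=1/D_n$.
\end{itemize}
Inside each valve, in two end layers of width $\eps_n^{100}$, we join $h$ smoothly and monotonically to the neighboring values. Since $h_n$ grows doubly exponentially, $h(x)\ge e^x$ for $x\ge2$.

Let $\Psi(a)$ be the probability that a standard Gaussian exceeds $a$, and let $c_n=f_n-z_n\sigma_n$. We shall find times $s_n$ and numbers $m_n\in[1/2,1]$ such that
\begin{equation}\label{Pn}
m_n\Psi(a+1)-\sqrt{\eps_n}\le\int_{c_n+a\sigma_n}^\infty u(s_n)\,dx
\le\Psi(a-1)+\sqrt{\eps_n}\qquad\text{for }|a|\le z_n/2 .
\end{equation}
Choose $u^0\in C_c^\infty$ close in $L^1$ to the Gaussian density with mean $c_1$ and variance $\sigma_1^2$. Then \eqref{Pn} holds with $s_1=0$ and $m_1=1$.

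\begin{prop}\label{prop:step}
If \eqref{Pn} holds at rank $n$ with $m_n\ge1/2$, and $s_n+2\eps_n<T^*$, then it holds at rank $n+1$ with $s_n<s_{n+1}\le s_n+2\eps_n$ and $m_{n+1}\ge m_n-\eps_n^{1/250}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:blow}]
Take $\eps_0$ so small that $\sum\eps_n^{1/250}<1/2$. If $T^*>1$, then \eqref{Pn} holds for all $n$, with $s_n\le1$. Therefore
\[
\frac13\le\int_{e_n}^\infty u(s_n)\le\|u(s_n)\|\Big(\int_{e_n}^\infty U\Big)^{1/2},
\]
which contradicts $u\in L^\infty(0,1;\Lw)$. So $T^*\le1$, and Proposition~\ref{prop:local} concludes the proof.
\end{proof}

\subsection{Crossing one cell}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We drop the index $n$, except in $h_n$, and work on $[s,s+2\eps]$. The symbols $o$ and $O$ refer to $\eps\to0$ and are uniform in $n$. For fixed $k>0$, we have $\Psi(kz\pm1)=\eps^{k^2+o(1)}$.

\emph{Step 1. Trajectories.} Set $K(t)=\beta\int_s^tN$. Let $X_s$ have law $u(s)$ and, with an independent Brownian motion $B$, solve
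\[
dX=h(X)\,dt-dK+\sqrt2\,dB
\]
up to the explosion time $\tau$, after which $X=+\infty$. Let $X^r$ be the solution started from $0$ at time $r$. As measures on $\R$,
\begin{equation}\label{rep}
u(t)=\operatorname{Law}(X_t)+\int_s^tN(r)\operatorname{Law}(X^r_t)\,dr .
\end{equation}
Indeed, comparison with the Dirichlet problem on $(-R,R)$ shows that $u$ dominates the right-hand side. The difference is a nonnegative solution with no datum and no source. Testing it with $\xi_R$, where $h\xi_R'\le0$, shows that it vanishes.

Let $\alpha=0.49$, and let $\Omega$ be the event that $\sqrt2|B_t-B_r|\le|t-r|^\alpha$ for all $r,t\in[s,s+2\eps]$. By scaling, and since the $\alpha$-H\"older seminorm of $B$ has moments of all orders, $\PP(\Omega^c)\le\eps^{10}$. On $\Omega$, the paths $X^r$ stay below $1$. Taking masses in \eqref{rep} gives
\begin{equation}\label{K}
K(t)=\beta\,\PP(\tau\le t)+O(\eps^{10})\le2\beta .
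\end{equation}
Also, the last term of \eqref{rep} has mass $O(\eps^{10})$ in $(1,\infty)$. From now on, statements about paths are made on $\Omega$.

A path never moves back by more than $2\beta+1/2$. Suppose that it stays to the right of the left layer of a valve, in a cell of rank at least $n$, during a time $\eps^{50}$. Given the speed in the valve, at some moment of that period it lies in or beyond the right layer. We then say that it has \emph{passed} the valve. It never returns to the left layer, so the same conclusion holds in every later period of length $\eps^{50}$.

Comparison with constant drifts gives three bounds on travel times.
\begin{itemize}
\item[(a)] Crossing the delay line takes at least $D(1-D^\alpha)$.
\item[(b)] After passing the second valve, a path passes the first valve of cell $n+1$ within a time $D(1+k+O(D^\alpha))$, if $K$ increases by at most $k$ meanwhile.
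\item[(c)] It then explodes within a time $\sum_{i>n}C/h_i=o(d)$.
\end{itemize}

\emph{Step 2. Compression.} Set $t_k=s+kzd$ and
\[
Y_t=X_s+h_n(t-s)-K(t)+\sqrt2(B_t-B_s).
\]
Thus $h_n(t_k-s)=kz\sigma$. On $[s,t_L]$ the Brownian increments are $o(\sqrt\eps)$. If $X_s\ge e$, then $X\ge Y$. Conversely, by considering the last time at which $X\le e$, we find that until $X$ reaches $f$,
\begin{equation}\label{refl}
X_t\le\max\Big(Y_t,\ e+\max_{s\le r\le t}(Y_t-Y_r)\Big).
\end{equation}
For $t\le t_L$ the second entry is $e+O(z\sigma)<f$, so $X$ cannot reach $f$ before $Y$ does. Suppose instead that $Y_t\ge f+\eps^2$ for some $t\in[s+d,t_L]$. Then $X_s\ge e$ and, since $K$ is nondecreasing, $Y>f+\eps^{100}$ on $[t-\eps^{50},t]$. So $X$ has passed the second valve by time $t$.

If $X_s\le c+0.4z\sigma$, the path does not reach $f$ before $t_{0.6-o(1)}$. By (a), it has not exploded at $t_{0.79}$. Hence \eqref{Pn} and \eqref{K} give
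\[
K(t_{0.79})\le\eps^{0.16+o(1)}=o(\sigma).
\]
It follows that all paths with $X_s\ge c+0.3z\sigma$ pass the second valve by $t_{0.71}$. This forces
\begin{equation}\label{kick}
K(t_{0.92})\ge2\ell .
\end{equation}
Otherwise, by (b) and (c), these paths would explode by $t_{0.92}$. Then \eqref{Pn} and \eqref{K} would give $K(t_{0.92})\ge\eps^{0.09+o(1)}>2\ell$, a contradiction.

Now consider $X_s<c+0.3z\sigma$. Then $Y<f$ on $[s,s+d]$, and $Y<e$ on $[t_{0.92},t_L]$ by \eqref{kick}. The variable $Y^*=\max_{[s+d,t_L]}Y$ is the sum of $\sqrt2(B_{s+d}-B_s)$ and an independent variable. Therefore
\[
\PP(f\le Y^*\le f+\eps^2)\le\eps^2/\sqrt d\le\eps^{1.4}.
\]
By (b) and (c), a path that passes the second valve by $t_{0.92}$ explodes before $t':=t_L$. So, outside an event of probability $O(\eps^{1.4})$, every path has either exploded at $t'$ or is \emph{trapped}, meaning that $Y<f$ on $[s,t']$. All paths with $X_s\le c+0.07z\sigma$ are trapped. By \eqref{refl}, trapped paths satisfy $X_{t'}\le y+o(\sqrt\eps)$, where
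\[
y=e+\max_{s\le r\le t'}\big(h_n(t'-r)-K(t')+K(r)\big)\in[e,e+Lz\sigma]
\]
is deterministic.

\emph{Step 3. Upper bound in the next cell.} Until it reaches $f$, a trapped path satisfies, for $t\ge t'$,
\begin{equation}\label{up}
X_t\le y+h_n(t-t')+\sqrt2(B_t-B_{t'})+o(\sqrt\eps).
\end{equation}
Indeed, later visits to $(-\infty,e]$ add at most $\sup_{r\ge0}(r^\alpha-h_nr)=o(\sqrt\eps)$. Set
\[
G=\frac{B_{t'+\eps}-B_{t'}}{\sqrt\eps},\qquad
t''=t'+\frac{f-y}{h_n},\qquad
s_{n+1}=t''+D+\frac{c_{n+1}-e_{n+1}}{h_{n+1}}\le s+2\eps .
\]
The variable $G$ is a standard Gaussian independent of $X_s$, and $|G|\le\eps^{-0.01}$ on $\Omega$. The right-hand side of \eqref{up} is below $f$ when $t-t'\le\eps-\eps^{1.04}$. When $|t-t'-\eps|\le\eps^{1.04}$, it equals
\[
f+h_n\big(t-t''+d_{n+1}(G+o(1))\big).
\]
Since $D^{1+\alpha}=o(d_{n+1})$, (a) shows that a trapped path reaches $e_{n+1}$ no earlier than
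\begin{equation}\label{arrival}
t''+D-d_{n+1}(G+o(1)).
\end{equation}
From then until $s_{n+1}$, the Brownian increments are $O(\eps_{n+1}^\alpha)=o(\sigma_{n+1})$. Thus, if $G\le z_{n+1}-1$, the path has not reached $f_{n+1}$ at time $s_{n+1}$, and
\begin{equation}\label{up2}
X_{s_{n+1}}\le\max\big(e_{n+1},\ c_{n+1}+\sigma_{n+1}(G+o(1))\big).
\end{equation}
In particular, \eqref{K} gives $K(s_{n+1})-K(t')\le C\big(\eps^{1.4}+\Psi(z_{n+1}-1)\big)\le\eps$.

\emph{Step 4. Lower bound.} Let $X_s\ge e$, and let $r$ attain the maximum defining $y$. At some time in $[r,r+\eps^{50}]$ we have $X\ge e-\eps^{100}$, and $h\ge h_n$ along the path. With the last bound on $K$, this gives the reverse of \eqref{up} on $[t'+\eps^{50},s_{n+1}]$. By (b), the path passes the first valve of cell $n+1$ no later than a time of the form \eqref{arrival}. Hence
\[
X_{s_{n+1}}=c_{n+1}+\sigma_{n+1}(G+o(1))
\qquad\text{if}\quad e\le X_s\le c+0.07z\sigma,\quad|G|\le z_{n+1}-1 .
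\]
Together with \eqref{up2}, \eqref{rep} and the independence of $G$ and $X_s$, this proves \eqref{Pn} at rank $n+1$, with
\[
m_{n+1}=\PP(e\le X_s\le c+0.07z\sigma)
\ge m_n-\eps^{0.0049+o(1)}\ge m_n-\eps^{1/250}.\qedhere
\]
\end{proof}

\section{Conclusion}

Global well-posedness of the SLIF equation does not depend on the growth rate of the drift. It holds for every monotone drift that produces firing, and it can fail when monotonicity is dropped.

Our example of blow-up is inhibitory. We do not know whether a non-monotone drift satisfying \eqref{H} can produce blow-up when $b>0$. We have also not treated data outside $\Lw$.

\appendix
\section{Regularity up to $x=+\infty$}\label{app}

We prove Proposition~\ref{prop:reg}. We have no upper bound on $h'$, so we measure position by the size of $1/U$. For $A\ge A_0:=1/U(x_1)\ge1$, let $x(A)$ be the first point of $[x_1,\infty)$ where $U=1/A$. Lemma~\ref{lem:U} gives $x(2A)-x(A)\ge1/(2A)$. Fix $T<T^*$ and set
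\[
Q(s,A)=(s,T]\times(x(A),\infty).
\]
Each estimate below loses an arbitrarily short initial time interval, and we use finitely many of them. We therefore write $s<s'$ for any fixed pair of times in $(0,T)$. Constants may depend on these times, on $T$, on $h$ and on the relevant norm of $J$, but \emph{never on $A$}.

With $\kappa=\kappa_0$ and $a=1/U+\kappa\ge h$, define
\[
\cL=\partial_t+(h+J)\partial_x-\partial_x^2,\qquad
\cA=\partial_t+a\,\partial_x-\partial_x^2 .
\]
For any function $v$, we have $v_t+(hv)_x-v_{xx}=U\cA(v/U)$.

In the frame $x-\int_0^tJ$, the drift of $\cL$ is locally bounded and locally Lipschitz in space. By interior $L^p$ theory \cite[Chapter VII]{Lie}, if $\cL F=0$, then $F$ and $F_x$ belong to $W^{2,1}_{2,\loc}$ and have continuous space derivatives. In one dimension, this is enough for It\^o's formula \cite[Section 2.10]{Kry}.

\subsection{Bounded solutions of $\cL F=0$}

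Fix $y\ge x_1$. Let $dZ=-a(Z)\,dr+\sqrt2\,dB$ with $Z_0=x>y$, and let $\rho$ be the hitting time of $y$.

\begin{lemma}\label{lem:Z}
{\rm(i)} For continuous $f\ge0$, we have $\E\int_0^\rho f(Z_r)\,dr\le\int_y^\infty Uf$.

{\rm(ii)} Suppose that $0\le z\le1/U$ and $\cA z\le f$ on $(s,T]\times[y,\infty)$, with $f=f(t,x)\ge0$. Then, for $t\ge s'$ and with $C$ independent of $x$ and $y$,
\[
z(t,x)\le\frac C{U(y)}+\E\int_0^{\rho\wedge(t-s)}f(t-r,Z_r)\,dr .
\]
\end{lemma}

\begin{proof}
(i) We may assume that $\Phi(x)=\int_y^xUf$ is bounded. Set
\begin{equation}\label{Gamma}
\Gamma(x)=\int_x^\infty\frac{\Phi(x')}{U(x')}
\exp\Big(-\int_x^{x'}\frac1U\Big)dx' .
\end{equation}
This is an average of $\Phi$ over $(x,\infty)$, and $\Gamma-U\Gamma'=\Phi$. Hence $0\le\Gamma\le\Phi(\infty)$, $\Gamma'\ge0$ and $\cA\Gamma=f$. It\^o's formula gives (i).

(ii) The increasing function $e^H/U$ is annihilated by $\cA$. So $Z$ reaches $R$ before $y$ with probability $O(U(R)e^{-H(R)})$. Apply It\^o's formula up to the exit from $(y,R)$ and let $R\to\infty$. Since $z\le1/U$, the contribution of the exit at $R$ vanishes. For $r<t-s$ we obtain
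\[
z(t,x)\le\frac1{U(y)}+\E\big[\mathbf 1_{r<\rho}\,a(Z_r)\big]
+\E\int_0^{\rho\wedge(t-s)}f(t-r',Z_{r'})\,dr' .
\]
Average over $r\in[r_0,2r_0]$, where $r_0=(s'-s)/3$. By the equation of $Z$, the middle term contributes at most $\E(Z_{r_0\wedge\rho}-y)/r_0$.

To bound this, choose $x_2\ge x_1$ with $\int_{x_2}^\infty1/h<r_0$, and let $m=\sqrt2\max_{[0,r_0]}|B|$. On $\{\rho>r_0\}$, the function $S=Z-\sqrt2B-m\le Z$ decreases, and $S'\le-h(S)$ while $S\ge x_1$. Thus $S_{r_0}\le x_2$ and $Z_{r_0}\le x_2+2m$, whose expectation is independent of $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $\cL F=0$ and $|F|\le1$ in $Q(s,A)$, and set $v=-F_x$. The following hold in $Q(s',4A)$.
\begin{itemize}
\item[\rm(i)] If $J\in L^2(s,T)$, then $\|v(\cdot,x)\|_{L^{12}(s',T)}\le CA^3U(x)$.
\item[\rm(ii)] If $J\in L^3(s,T)$, then $|v|\le CA^3U$.
\item[\rm(iii)] If $J\in L^\infty(s,T)$, then $|hv-v_x|+|F_t|\le CA^3$.
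\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. A bound on $v$.} We have $\cL v=-h'v$ and $\cL F^2=-2v^2$. Let $\phi$ be the product of a time cutoff, a cutoff that rises from $0$ to $1$ inside $(x(A),x(2A))$, and $\xi_R$. On that interval $h\le2A$, and $h\xi_R'\le0$. Using $h'\ge0$, we get
\[
\cL(\phi^2v^2)\le\big(\cL\phi^2+8\phi_x^2\big)v^2\le(CA^2+J^2\phi^2)v^2 .
\]
So $e^{-\int_s^tJ^2}\phi^2v^2+CA^2F^2$ is a subsolution. The maximum principle gives $|v|\le CA$ for $x\ge x(2A)$. We divide $v$ by $CA$, so that $|v|\le1$, and write $w=v/U$ in this proof. We apply Lemma~\ref{lem:Z} with $y=x(2A)$.

\emph{Step 2. Decay with a loss.} The convex function $E(v)=(v^2+\eps^2)^{4/7}-\eps^{8/7}\le|v|^{8/7}$ satisfies $vE'\ge E$ and $(E')^2\le CEE''$. By scaling, $C$ is independent of $\eps$. Therefore
\[
U\cA\big(E(v)/U\big)=-h'(vE'-E)-E''v_x^2-JE'v_x\le CJ^2E(v).
\]
Apply Lemma~\ref{lem:Z}(ii) to $e^{-C\int J^2}E(v)/U$ and let $\eps\to0$. This gives $|v|^{8/7}\le CAU$, and hence $w^2\le CA^2U^{-1/4}$.

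\emph{Step 3. Removing the loss.} From $\cA w=J(\kappa w-w_x)$ we get $\cA w^2\le(2|J|\kappa+J^2)w^2$. So $z=e^{-\int J^2}w^2/(CA^2)$ satisfies $z\le U^{-1/4}\le1/U$ and $\cA z\le2|J|\kappa U^{-1/4}$. By Lemma~\ref{lem:Z}(ii),
\[
w(t,x)^2\le CA^3\Big(1+\int_0^{t-s}|J(t-r)|\,k_x(r)\,dr\Big),\qquad
k_x(r)=\E\big[\mathbf 1_{r<\rho}(\kappa U^{-1/4})(Z_r)\big].
\]
Jensen's inequality, Lemma~\ref{lem:Z}(i) and $U\kappa=|U'|\le1$ give
\[
\int_0^\infty k_x^{3/2}\,dr\le\int_y^\infty U^{5/8}\kappa^{3/2}
\le\int_y^\infty|U'|U^{-7/8}\le8 .
\]
We restore the factor $CA$ of Step 1. Young's inequality $L^2*L^{3/2}\subset L^6$ then gives (i), and H\"older's inequality gives (ii).

\emph{Step 4. The flux.} Let $J$ be bounded and $x>x(4A)$. Consider a backward parabolic cylinder at $(t,x)$ of radius $cU(x)$, with $c$ small. There $U$ is comparable to $U(x)$, and $a,\kappa\le2/U$. After rescaling to unit size, the equation for $w$ has bounded coefficients. The interior gradient estimate and (ii) give $U|w_x|\le CA^3$. Finally, $hv-v_x=w-Uw_x$ and $F_t=hv-v_x+Jv$.
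\end{proof}

\subsection{Proof of Proposition~\ref{prop:reg}}

\emph{Step 1. The activity is locally bounded.} The function $F=\int_0^tN+\int_x^\infty u$ is bounded, and satisfies $\cL F=0$ and $-F_x=u$ for $x>0$. Lemma~\ref{lem:F}(i), \eqref{flux} and $hU\le1$ show that $N\in L^{12}_\loc(0,T^*)$. Part (ii) then applies and gives $u\le CU$, so $N$ is locally bounded. By part (iii), $hu-u_x$ is bounded in every $Q(s,4A_0)$ with $s>0$. From now on $b>0$, so that $0\le J\le C$.

\medskip
\emph{Step 2. Splitting the flux.} Write $\Delta f(t)=f(t)-f(t-\eta)$, for small $\eta>0$. Let $v$ satisfy $\cL v=-h'v$, and set $q=hv-v_x$. Suppose that $|v|\le CU$ and $|q|\le C$ in $Q(s,A)$. Direct computation gives
\begin{equation}\label{Lq}
\cL q=Jh'v,\qquad \cL(1/A-U)=h'U-JU'\ge h'U .
\end{equation}
Let $\theta(t)$ be a cutoff that vanishes for $t\le s$ and equals $1$ shortly after. Solve $\cL q^\flat=\theta Jh'v$ on $(x(A),R)$, with zero boundary values and $q^\flat=0$ for $t\le s$. The barrier in \eqref{Lq} gives $|q^\flat|\le C/A$. Let $R\to\infty$ along a subsequence, and set $q^\sharp=q-q^\flat$. This function is bounded, and $\cL q^\sharp=0$ once $\theta=1$. By Lemma~\ref{lem:F},
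\begin{equation}\label{split}
|q^\flat|\le C/A,\qquad|q^\sharp_x|\le CA^3U,\qquad|q^\sharp_t|\le CA^3
\qquad\text{in }Q(s',4A).
\end{equation}
We may replace $A$ by any larger number, and $U$ is integrable. So $q$ has a limit $q(t,\infty)$ as $x\to\infty$, uniformly on $(s',T]$. Replacing $A$ by $\eta^{-1/4}$ gives
\begin{equation}\label{holder}
|\Delta q(\cdot,\infty)|\le C\eta^{1/4}\qquad\text{for }\eta\le A^{-4}.
\end{equation}

\medskip
\emph{Step 3. Time increments of $q^\flat$.} Take $v=u$, and set $\omega(s,A)=\sup_{Q(s,A)}|\Delta q|$. The formula $u(t,x)=\int_x^\infty e^{H(x)-H(x')}q(t,x')\,dx'$ and \eqref{flux} give
\[
q(t,\infty)=N(t),\qquad|\Delta u|\le\omega U,\qquad|\Delta J|\le b\omega .
\]
On $(x(A),R)$, let $p(t,x)=q^\flat(t-\eta,x)$. Then $\cL p=(\theta Jh'u)(t-\eta)+p_x\Delta J$. Consequently,
\[
|\cL\Delta q^\flat|\le C(\omega+\eta)\big(h'U+|p_x|\big),\qquad
\cL p^2\le\frac CAh'U+\frac C{A^2}-p_x^2 .
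\]
For a large constant $C'$, set $\Theta=C'\big((2+t)/A-U\big)-Ap^2$. Then $0\le\Theta\le C/A$. By \eqref{Lq} and $|p_x|\le Ap_x^2+1/A$, we also have $\cL\Theta\ge h'U+|p_x|$. The maximum principle gives, uniformly in $R$,
\begin{equation}\label{flat}
|\Delta q^\flat|\le\frac CA\big(\omega(s,A)+\eta\big).
\end{equation}

\medskip
\emph{Step 4. The activity is $C^1$.} By \eqref{split} and \eqref{flat},
\[
\omega(s',4A)\le C\big(\omega(s,A)/A+A^3\eta\big).
\]
Start from $\omega\le C$ and $A=\eta^{-1/52}$, and iterate $52$ times. For every $s>0$ and small $\eta$, we obtain
\[
\omega(s,\eta^{-1/13})\le\omega(s,4^{52}\eta^{-1/52})\le C\eta^{49/52}.
\]
Now split $q$ once more, with $A=\eta^{-1/13}$. By \eqref{flat}, $|\Delta q^\flat|\le C\eta^{53/52}$.

For the other part, set $\tilde v=-q^\sharp_x$ and $\tilde q=h\tilde v-\tilde v_x$. Then $q^\sharp_t=\tilde q+J\tilde v$, so $\frac d{dt}q^\sharp(t,\infty)=\tilde q(t,\infty)$. By Lemma~\ref{lem:F}, Step 2 applies to $\tilde v/A^3$ in $Q(s',4A)$. Since $\eta\le(4A)^{-4}$, \eqref{holder} gives
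\[
|\Delta^2q^\sharp(\cdot,\infty)|\le CA^3\eta^{5/4}=C\eta^{53/52}.
\]
Thus $N$ is continuous, with second differences $O(\eta^{53/52})$ on compact intervals. By the characterization of H\"older spaces by second differences, $N\in C^{1,1/52}_\loc(0,T^*)$.

\medskip
\emph{Step 5. The flux has finite variation.} The function $j=q+Ju$ is bounded and tends uniformly to $N$. By \eqref{Lq}, $\cL j=J'u$. Fix $A=4A_0$, and solve $\cL j^\flat=\theta J'u$ on $(x(A),R)$, with zero datum and homogeneous Neumann conditions. Then $|j^\flat|\le C$. The derivative $v=j^\flat_x$ vanishes at both ends and solves $v_t+((h+J)v)_x-v_{xx}=\theta J'u_x$. Hence
\[
\sup_t\int|j^\flat_x|\,dx\le C\iint_{Q(s,A)}|u_x|
\le C\iint_{Q(s,A)}\big(|U'|+U|w_x|\big)<\infty,
\]
because $u\in L^2(0,T;\Hw)$ and $U\in L^1$. Let $R\to\infty$. Lemma~\ref{lem:F} applies to $j-j^\flat$ and gives $|(j-j^\flat)_x|\le CU$. This proves the bound on $\int|j_x|$.

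\medskip
\emph{Step 6. Positivity.} The density $u$ is a nonnegative supersolution of $u_t+((h+J)u)_x-u_{xx}=0$, with mass one. By the strong maximum principle, $u>0$ for $t>0$.

Fix $0<s<T$, and take $y>x(4A_0)$ with $\int_y^\infty U<T-s$. Let $\Gamma$ be given by \eqref{Gamma} with $f=1$, and let $c=\min_{[s,T]}w(\cdot,y)/(T-s)>0$. For the operator $\cA+J\partial_x$, the functions $w$ and $x$ are supersolutions, and $c(t-s-\Gamma)$ is a subsolution. Comparing the latter with $w+\eps x$ and letting $\eps\to0$ gives $w\ge c(t-s-\Gamma)$ for $x\ge y$. Hence
\[
N(T)\ge c\Big(T-s-\int_y^\infty U\Big)>0 .
\]
Since $T\in(0,T^*)$ was arbitrary, the proof is complete. \qed

\end{document}
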